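\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\qd}{q_{\rm dyn}}
\newcommand{\qp}{q_{\rm ps}}

\begin{document}

\title{No dynamical spin glass phase in random-field and random-temperature scalar ferromagnets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Krzakala, Ricci-Tersenghi, Sherrington and Zdeborov\'a excluded a static spin glass phase in disordered Ginzburg-Landau ferromagnets wherever the ferromagnetic susceptibility is finite. We exclude also the dynamical spin glass phase, and we assume nothing about susceptibilities. For any non-degenerate independent random field, the equilibrium autocorrelation and the point-to-set correlation decay to zero uniformly in the system size. Under a fourth-moment condition this holds on arbitrary graphs, for arbitrary local potentials and at every positive temperature, critical and coexistence points included. In the random-temperature model the same holds for even observables. The proof shows that two independent replicas differ by droplets of finite size.
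\end{abstract}

\section{Introduction}

Whether on-site disorder can turn a ferromagnet into a glass is an old question. It is usually asked for the Ginzburg-Landau Hamiltonian
\begin{equation}
{\cal H}=-\sum_{i<j}J_{ij}\phi_i\phi_j-\sum_i h_i\phi_i+\sum_i r_i\phi_i^2+\sum_i u_i\phi_i^4 ,\qquad J_{ij}\ge0,
\label{GL}
\end{equation}
with $N$ real spins and random $h_i$ or $r_i$, or for its hard-spin limit, the random field Ising model (RFIM).

Krzakala, Ricci-Tersenghi and Zdeborov\'a \cite{KRZ} proved that the spin glass susceptibility of the RFIM is at most the ferromagnetic one. With Sherrington \cite{KRSZ} they extended this to soft spins. The inequality is silent where the ferromagnetic susceptibility diverges, and, as noted in \cite{KRZ}, such points could in principle be dense. Chatterjee \cite{Cha} then proved that the overlap of two replicas concentrates in the Gaussian RFIM. His theorem was extended to (\ref{GL}) in \cite{IU} and to some non-Gaussian fields in \cite{RV}.

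These criteria do not detect every glass. A Gibbs measure may split into so many states that two replicas almost never fall in the same one. The overlap then concentrates, yet a system started at equilibrium remembers its initial configuration for a time that diverges with $N$. This \emph{dynamical} spin glass phase occurs in $p$-spin models \cite{MS,AMS}. For the RFIM it is set aside without proof in a footnote of \cite{KRZ}. Relaxation of the RFIM has been proved under spatial mixing or strong-disorder hypotheses \cite{EEGP,Han}, and correlations are controlled for all fields above the critical temperature of the pure model \cite{DSS,ABBD}. We know of no result that covers general graphs and the whole phase diagram.

We absorb the inverse temperature in the parameters and study the measure
\begin{equation}
\mu(d\phi)=\frac1Z\exp\Big(\sum_{i<j}J_{ij}\phi_i\phi_j+\sum_i\xi_i\,O(\phi_i)\Big)\prod_i\nu_i(d\phi_i).
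\label{mu}
\end{equation}
Here $J_{ij}=J_{ji}\ge0$, $J_{ii}=0$, the measures $\nu_i$ are finite on bounded sets, and $0<Z<\infty$ almost surely. There are two cases:
\begin{itemize}
\item[(RF)] \emph{random field}: $O(x)=x$ and the $\nu_i$ are arbitrary;
\item[(RT)] \emph{random temperature}: $O(x)=x^2$ and the $\nu_i$ are even.
\end{itemize}
The data $\G=(J,\nu)$ may be random, with any joint law. The $\xi_i$ are independent of each other and of $\G$. A model in which both $h_i$ and $r_i$ are random thus belongs to (RF). Thermal averages are written $\langle\cdot\rangle$ and covariances $\langle\cdot\,\cdot\rangle_c$, while $\E$ and $\PP$ refer to all the randomness. With $J_i=\sum_jJ_{ij}$, we always assume
\begin{equation}
\frac1N\sum_i\E\big[J_i^4+|\xi_i|+\langle\phi_i^4\rangle\big]\le M.
\label{H1}
\end{equation}
We call the disorder \emph{non-degenerate} if, for some $v>0$,
\begin{equation}
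\E\min\{(\xi_i-z)^2,1\}\ge v\qquad\text{for all $i$ and all }z\in\mathbb R.
\label{H2}
\end{equation}

Every non-constant i.i.d.\ law satisfies (\ref{H2}), including the bimodal one. The condition on $J_i$ allows lattices, sparse random graphs, summable long-range couplings and mean-field couplings. The condition on the spins is automatic for (\ref{GL}) if $u_i\ge u>0$ and $h_i,r_i$ have bounded second moments. Indeed, summing the identity $\langle\phi_i\,\partial{\cal H}/\partial\phi_i\rangle=T$ over $i$ and using Young's inequality gives
\[
2u\sum_i\langle\phi_i^4\rangle\le\sum_i\Big[T+\frac{(2|r_i|+J_i)^2}{4u}+u^{-1/3}|h_i|^{4/3}\Big].
\]

Our main result is that (\ref{H1}) and (\ref{H2}) alone exclude a dynamical spin glass phase. The bounds depend only on $M$ and $v$, so they hold uniformly across any phase transition at positive temperature. Without (\ref{H2}), we show that a bounded spin glass susceptibility is enough.

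\section{Definitions of order parameters and droplets}

Let $g$ be a measurable function with $|g|\le1$. In case (RT) we take $g$ even, since odd observables do freeze in the ferromagnetic phase. In the heat-bath dynamics each spin is resampled at rate one from its conditional law. The generator is ${\cal L}=\sum_j(E_j-1)$, where $E_j$ is the thermal average over $\phi_j$ given the other spins. The \emph{equilibrium autocorrelation} is
\begin{equation}
\qd(t)=\frac1N\sum_i\E\big\langle g(\phi_i)\;e^{t{\cal L}}g(\phi_i)\big\rangle_c .
\end{equation}
A dynamical spin glass phase requires $\lim_{t\to\infty}\limsup_{N\to\infty}\qd(t)>0$. This is the connected form of the order parameter of Edwards and Anderson \cite{EA}. Its spatial counterpart \cite{MS} is the \emph{point-to-set correlation}
\begin{equation}
\qp(r)=\frac1N\sum_i\E\,{\rm Var}_\mu\Big(\big\langle g(\phi_i)\,\big|\,\phi_j:\ d(i,j)\ge r\big\rangle\Big),
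\end{equation}
where $d$ is the distance in the graph of non-zero couplings.

To define susceptibilities we make the spins bounded, instead of dividing by their variances as in \cite{KRSZ}. Put $\theta(x)=x/(1+|x|)$, $\psi=\theta\circ O$ and $G_{ij}=\langle\psi(\phi_i)\psi(\phi_j)\rangle_c$. Define
\begin{equation}
\chi_F=\frac1N\sum_{ij}\E G_{ij},\qquad
\chi_{SG}=\frac1N\sum_{ij}\E G_{ij}^2,\qquad
\bar\chi=\frac1N\sum_{ij}\E\big(\E[G_{ij}\mid\G]^2\big).
\end{equation}
In $\bar\chi$ the average over $\xi$ comes before the square. Since $0\le G_{ij}\le1$ (see Lemma \ref{flip}), we have $\bar\chi\le\chi_{SG}\le\chi_F$.

Now take two independent replicas $\phi,\phi'$ with the same disorder and set $\phi^\pm=(\phi\pm\phi')/2$. The \emph{allowed signs} are $\eps=-$ in case (RF) and $\eps=\pm$ in case (RT). Given the spins, for each allowed $\eps$ we open an $\eps$-bond on each pair $ij$, independently, with probability
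\begin{equation}
1-\exp\big(-4J_{ij}(\phi_i^\eps\phi_j^\eps)_+\big),\qquad x_+=\max\{x,0\}.
\label{bond}
\end{equation}
Let $K_i^\eps$ be the cluster of $i$ for these bonds. The \emph{droplet} $K_i$ is $K_i^-$ in case (RF). In case (RT) it is the smaller of $K_i^-$ and $K_i^+$, with $K_i^-$ chosen in a tie. We write $i\leftrightarrow j$ if $j\in K_i^\eps$ for every allowed $\eps$. The fraction of sites in large droplets is
\begin{equation}
\tau(S)=\frac1N\sum_i\PP(|K_i|\ge S).
\end{equation}

In the next Section we bound $\bar\chi$ by a constant, $\tau$ in terms of $\bar\chi$, and the two order parameters in terms of $\tau$.

\section{Results}

Below, $C$ denotes a constant that depends only on $M$ and may change from line to line. The number $S\ge2$ is an integer and $R\ge1$ is a cutoff. When the sign $\eps$ is fixed we write $a_i=|\phi_i^\eps|$.

We first recall the basic property of the clusters. For $\eps=-$ it is Sheffield's cluster swapping \cite{She}, which was used for the RFIM in \cite{AHP}. The version with both signs is due to van Engelenburg, Heeney and Lis \cite{EHL}.

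\begin{lemma}\label{flip}
Fix the disorder. Condition on $(|\phi^-|,\phi^+)$ in case (RF) and on $(|\phi^-|,|\phi^+|)$ in case (RT). For each allowed $\eps$, the $\eps$-bonds form the Fortuin-Kasteleyn (FK) representation of a zero-field Ising model with couplings $2J_{ij}a_ia_j$. Given also the bonds, the signs of $\phi^\eps$ on the $\eps$-clusters are independent fair coins, jointly over the allowed $\eps$. Consequently
\begin{equation}
G_{ij}=2\langle\alpha_i\alpha_j\one\{i\leftrightarrow j\}\rangle,\qquad
\alpha_i=\tfrac12|\psi(\phi_i)-\psi(\phi_i')|\le1,
\label{rep}
\end{equation}
and non-decreasing functions of $O(\phi_i)$ and $O(\phi_j)$ have non-negative covariance.
\end{lemma}

\begin{proof}
We have $\phi_i\phi_j+\phi_i'\phi_j'=2\phi_i^+\phi_j^++2\phi_i^-\phi_j^-$. The single-site weight is invariant under $(\phi_i,\phi_i')\mapsto(\phi_i',\phi_i)$, which reverses only $\phi_i^-$. In case (RT) it is also invariant under $(\phi_i,\phi_i')\mapsto(-\phi_i',-\phi_i)$, which reverses only $\phi_i^+$. So the signs form independent Ising models, and (\ref{bond}) is the usual Edwards-Sokal rule. A site with $a_i=0$ is isolated and receives an independent sign.

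Next, $G_{ij}$ is half the average of $[\psi(\phi_i)-\psi(\phi_i')][\psi(\phi_j)-\psi(\phi_j')]$. The modulus of the first factor is fixed by the conditioning. Its sign is that of $\phi_i^-$ in case (RF) and that of $\phi_i^-\phi_i^+$ in case (RT). Averaging over the coins gives (\ref{rep}). The same computation applies to any non-decreasing functions.
\end{proof}

The second Lemma is the only place where (\ref{H2}) enters. For Gaussian fields, bounds of this kind go back to Schwartz and Soffer \cite{SS}, and they are central in \cite{Cha}. We need one that holds for any law.

\begin{lemma}\label{ss}
Under (\ref{H2}), $\sum_j\E[G_{ij}\mid\G]^2\le18/v$ for every $i$. In particular $\bar\chi\le18/v$.
\end{lemma}

\begin{proof}
Fix $\G$ and $i$, and let $F(\xi)=\langle\psi(\phi_i)\rangle$. Increase $\xi_j$ by $s>0$. Put $b=\min\{|s|,1\}$ and $w=2+b\psi(\phi_j)\in[1,3]$. As $0\le\theta'\le1$, the ratio $e^{sO(\phi_j)}/w$ is non-decreasing in $O(\phi_j)$. The measure proportional to $w\mu$ is again of the form (\ref{mu}), so Lemma \ref{flip} applies to it and gives
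\[
F(\xi+se_j)\ge\frac{\langle\psi(\phi_i)w\rangle}{\langle w\rangle}\ge F(\xi)+\frac b3G_{ij}(\xi).
\]
For $s<0$, the choice $w=2-b\psi(\phi_j)$ gives $F(\xi+se_j)\le F(\xi)-bG_{ij}(\xi)/3$ in the same way. Hence $F_j(z)=\E[F\mid\xi_j=z]$ satisfies
\[
|F_j(z')-F_j(z)|\ge\tfrac13\min\{|z'-z|,1\}\;\E[G_{ij}\mid\xi_j=z].
\]
Square this, and average over independent $z,z'$ distributed as $\xi_j$. The result is $2\,{\rm Var}\,F_j\ge(v/9)(\E G_{ij})^2$. The centered $F_j(\xi_j)$ are projections of $F$ on orthogonal subspaces, so $\sum_j{\rm Var}\,F_j\le{\rm Var}\,F\le1$.
\end{proof}

Next we show that two large clusters rarely touch. This is a finite-graph form of Hutchcroft's two-ghost inequality in a random environment \cite{Hut1}, which builds on Aizenman, Kesten and Newman \cite{AKN}. We use the following theorem of Lupu and Werner \cite{LW}. On a finite graph, the FK representation of a zero-field Ising model with couplings $k_e\ge0$ is distributed as the union of two independent edge sets: the support of the sourceless random current, and Bernoulli percolation with probabilities $1-e^{-k_e}$.

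\begin{lemma}\label{akn}
Fix an allowed $\eps$. Let $\kappa_{ij}=2J_{ij}a_ia_j\one\{J_i,J_j,a_i,a_j\le R\}$, and let ${\cal D}_{ij}$ be the event that $i$ and $j$ lie in distinct $\eps$-clusters, both of size at least $S$. Then
\[
\sum_{ij}\E[\kappa_{ij};{\cal D}_{ij}]\le CNR^{3/2}S^{-1/2}.
\]
\end{lemma}

\begin{proof}
Condition as in Lemma \ref{flip}. Since $\kappa_{ij}\le2J_{ij}a_ia_j$, the open bonds can be realized as $\omega_0\cup\{e:\Pi_e\ge1\}$. Here the $\Pi_e$ are independent Poisson variables of means $\kappa_e$, independent of the edge set $\omega_0$.

Mark each site independently with probability $1/S$, and call a cluster marked if it contains a marked site. Let $X(K)$ be the sum of $\kappa_e-\Pi_e$ over the pairs $e$ that meet $K$. A pair joining two distinct clusters has $\Pi_e=0$, so
\begin{align*}
\sum_{K\text{ marked}}X(K)={}&\sum_e(\kappa_e-\Pi_e)\one\{e\text{ meets a marked cluster}\}\\
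&+\sum_e\kappa_e\one\{e\text{ joins two distinct marked clusters}\}.
\end{align*}
The first indicator does not depend on $\Pi_e$, so the first sum has mean zero. A cluster $K$ is marked with probability at most $\min\{|K|/S,1\}$, and at least $1/2$ if $|K|\ge S$. Therefore
\begin{equation}
\frac14\sum_{i<j}\E[\kappa_{ij};{\cal D}_{ij}]\le\sum_i\E\frac{|X(K_i^\eps)|}{\max\{|K_i^\eps|,S\}}.
\label{ghost}
\end{equation}

Given $\omega_0$, explore $K_i^\eps$ one site at a time, revealing the $\Pi_e$ at that site which are not yet known. The sum $X_k$ of the $\kappa_e-\Pi_e$ revealed in $k$ steps is a martingale. It stops at $X(K_i^\eps)$ after $|K_i^\eps|$ steps, and its increments have conditional variance at most $2R^3$. By Doob's inequality, $\E\max_{k\le m}|X_k|\le2\sqrt{2R^3m}$. So each term on the right of (\ref{ghost}) is at most
\[
\sum_{l\ge0}\frac{2}{2^lS}\,\E\max_{k\le2^lS}|X_k|\le CR^{3/2}S^{-1/2}.\qedhere
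\]
\end{proof}

We must extend this from neighbors to sites joined by a path, and for that we need cutoffs. Let $L_i=\sum_jJ_{ij}(|\phi_j|+|\phi_j'|)$. Call the site $i$
\begin{itemize}
\item \emph{good} if $J_i,|\xi_i|,|\phi_i|,|\phi_i'|$ and $L_i$ are all at most $R$;
\item \emph{fine} if it is good and $|\phi_i^\eps|\ge R^{-2}$ for every $\eps$ for which it has an open $\eps$-bond.
\end{itemize}
Given the spins, $i$ has an open $\eps$-bond with probability at most $2a_iL_i$. Also $\sum_iL_i=\sum_jJ_j(|\phi_j|+|\phi'_j|)$. Markov's inequality and (\ref{H1}) thus give
\begin{equation}
\frac1N\sum_i\PP(i\text{ is not fine})\le\frac CR.
\label{fine}
\end{equation}

Let $\lambda_i$ be $\nu_i$ restricted to $[-R,R]$ and normalized. Sites with $\nu_i([-R,R])=0$ are never good, and we ignore them. For a set $I$, the \emph{exterior} consists of the disorder and of the spins of both replicas outside $I$. It is \emph{tame} if $J_i$, $|\xi_i|$ and $\sum_{j\notin I}J_{ij}(|\phi_j|+|\phi_j'|)$ are at most $R$ for all $i\in I$. Let $Q_I$ be the event that the spins of both replicas in $I$ lie in $[-R,R]$. If all sites of $I$ are good, the exterior is tame and $Q_I$ holds.

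For a tame exterior, the terms of the exponent in (\ref{mu}) that involve $I$ have total modulus at most $3|I|R^3$ on $[-R,R]^I$. Hence, given a tame exterior and $Q_I$, the vectors $\phi_I$ and $\phi_I'$ are independent, and each has a density $\rho$ with respect to $\lambda_I=\prod_{i\in I}\lambda_i$ that satisfies
\begin{equation}
e^{-6|I|R^3}\le\rho\le e^{6|I|R^3}.
\label{dens}
\end{equation}

All paths below are oriented and self-avoiding. To a path $\gamma=(v_0,\dots,v_m)$ with $m\ge1$ and interior $I=\{v_1,\dots,v_{m-1}\}$ we give the $\G$-measurable weight
\[
W(\gamma)=\prod_{e\in\gamma}J_e\prod_{i\in I}\frac{{\rm Var}(\lambda_i)}4 .
\]
Under $\lambda_i\otimes\lambda_i$ the variable $\phi_i^\eps$ is symmetric for each allowed $\eps$, and $(\phi_i^\eps)_+^2$ has mean ${\rm Var}(\lambda_i)/4$. The weight can be arbitrarily small, since couplings may be weak and spins nearly frozen. The point of the next Lemma is that the same weight appears in both of its bounds.

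\begin{lemma}\label{path}
(a) For a path $\gamma$ of length $m$,
\[
\PP(\text{all sites of $\gamma$ are good and all its minus-bonds are open}\mid\G)\le e^{CmR^3}W(\gamma).
\]
(b) Fix an allowed $\eps$. Let ${\cal A}_\gamma^\eps$ be the event that all sites of $\gamma$ are fine, that ${\cal D}_{v_0v_m}$ holds, and that no interior site lies in an $\eps$-cluster of size at least $S$. Then, for $\ell\ge1$,
\[
\sum_{\gamma\text{ of length}\le\ell}\E[W(\gamma);{\cal A}_\gamma^\eps]\le Ne^{C\ell R^3}S^{-1/2}.
\]
\end{lemma}

\begin{proof}
(a) Bound each bond probability by $4J_{ij}(\phi_i^-\phi_j^-)_+$ and the moduli at the two ends by $R$. Then integrate over the interior using the upper bound in (\ref{dens}).

(b) Let ${\cal B}_\gamma$ be the event that ${\cal D}_{v_{m-1}v_m}$ holds, the first $m-1$ bonds of $\gamma$ are open, and every other $\eps$-bond meeting $I$ is closed. For a fixed length and a fixed last step these events are disjoint, because $\gamma$ is recovered by following the open bonds from $v_{m-1}$.

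Condition on the exterior of $I$ and on the $\eps$-bonds that do not meet $I$. These bonds depend only on exterior spins, so they do not change the conditional law of the spins in $I$. Let ${\cal A}'$ be the event, determined by the conditioning, that
\begin{itemize}
\item the exterior is tame;
\item $J_x\le R$ and $R^{-2}\le a_x\le R$ for $x=v_0,v_m$;
\item after $I$ is deleted, $v_0$ and $v_m$ lie in distinct clusters of size at least $S$.
\end{itemize}
Then ${\cal A}_\gamma^\eps\subset{\cal A}'\cap Q_I$.

Work on ${\cal A}'\cap Q_I$ and fix all the spins. The bonds that ${\cal B}_\gamma$ requires to be closed are all closed with probability at least $e^{-8mR^3}$. Each bond $ij$ that it requires to be open is open with probability at least $e^{-4R^3}J_{ij}(\phi_i^\eps\phi_j^\eps)_+$. If these requirements are met, $I$ is attached to the cluster of $v_0$ and to nothing else, so ${\cal B}_\gamma$ occurs. Moreover $\kappa_{v_{m-1}v_m}=2J_{v_{m-1}v_m}a_{v_{m-1}}a_{v_m}$.

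Now integrate over the interior using the lower bound in (\ref{dens}). Each interior site must carry the sign of $\phi^\eps_{v_0}$ and contributes ${\rm Var}(\lambda_i)/4$. The ends contribute $a_{v_0}a_{v_m}\ge R^{-4}$. We obtain
\[
\E[\kappa_{v_{m-1}v_m};{\cal B}_\gamma]\ge e^{-CmR^3}\,\E[W(\gamma);{\cal A}'\cap Q_I]\ge e^{-CmR^3}\,\E[W(\gamma);{\cal A}_\gamma^\eps].
\]
Sum over $\gamma$, and use the disjointness and Lemma \ref{akn}.
\end{proof}

We can now prove that droplets are finite.

\begin{theorem}\label{main}
Assume (\ref{H1}) and let $c=10^{-4}$. In both cases (RF) and (RT), for all $N$ and $S\ge2$,
\begin{equation}
\tau(S)\le C\,(1+\bar\chi)\,(\log S)^{-c}.
\end{equation}
Here $\bar\chi\le\chi_{SG}$ always, and $\bar\chi\le18/v$ if the disorder is non-degenerate.
\end{theorem}

\begin{proof}
We group the sites into blocks. If large droplets were common, many pairs of sites in one block would both lie in large droplets. Such pairs are rarely connected, by the bound on $\bar\chi$, and rarely disconnected, by Lemma \ref{path}.

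Fix an integer $1\le n\le S$. Put
\[
Y_i=\alpha_i\one\{|K_i|\ge S\},\qquad y_i=\E[Y_i\mid\G],\qquad y=\frac1N\sum_i\E y_i.
\]

\emph{Step 1: blocks.} Given $\G$, draw an independent copy of $\xi$, of the two replicas and of the bonds. Call it the reference sample. We \emph{keep} the site $i$ if it is good in the reference sample and $\PP(i\text{ is not fine}\mid\G)\le R^{-1/2}$. By (\ref{fine}), the expected fraction $\delta$ of discarded sites is at most $CR^{-1/2}$. Let $\Gamma$ be the graph formed by the kept sites and the open minus-bonds of the reference sample between them. Let $U$ be the union of the components of $\Gamma$ with at least $n$ sites.

By the Cauchy-Schwarz and H\"older inequalities and (\ref{H1}), the expected number of open minus-bonds of the reference sample that meet a discarded site is at most
\[
4\Big(\sum_j\E J_ja_j^2\Big)^{1/2}\Big(\sum_i\E[J_ia_i^2;\,i\text{ discarded}]\Big)^{1/2}\le CN\delta^{1/8}\le CNR^{-1/16}.
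\]
Suppose that $i\notin U$ and that its minus-cluster in the reference sample has at least $n$ sites. Then either $i$ is discarded, or its component in $\Gamma$ has fewer than $n$ sites and meets one of the bonds just counted. The expected number of such $i$ is therefore at most $CnNR^{-1/16}$.

Given $\G$, that minus-cluster has at least $n$ sites with probability at least $y_i$. The two samples are conditionally independent, so
\begin{equation}
\frac1N\E\sum_{i\in U}Y_i\ge\frac1N\sum_i\E y_i^2-CnR^{-1/16}\ge y^2-CnR^{-1/16}.
\label{cover}
\end{equation}

In each component contained in $U$, choose a maximal set of centers at mutual $\Gamma$-distances greater than $2n$. Assign each site to a nearest center. This partitions $U$ into blocks $\Lambda$. A block contains the ball of radius $n$ around its center, so $|\Lambda|\ge n$. Any two sites $i,j$ of a block are joined in $\Gamma$ by a path $\pi_{ij}$ of length at most $4n$. We make all these choices using only $\Gamma$. By the Cauchy-Schwarz inequality,
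\begin{equation}
\Big(\frac1N\E\sum_{i\in U}Y_i\Big)^2\le\frac1N\E\sum_\Lambda\frac1{|\Lambda|}\sum_{i,j\in\Lambda}Y_iY_j .
\label{pairs}
\end{equation}

\emph{Step 2: pairs.} We sort the pairs in (\ref{pairs}) into three classes according to the original sample.

The first class consists of the pairs with $i\leftrightarrow j$. Given $\G$ and $\Gamma$, by (\ref{rep}) the sum over $j$ contributes at most
\[
\frac1{|\Lambda|}\sum_{j\in\Lambda}\E[G_{ij}\mid\G]\le n^{-1/2}\Big(\sum_j\E[G_{ij}\mid\G]^2\Big)^{1/2}.
\]
The total contribution is at most $(\bar\chi/n)^{1/2}$.

The second class consists of the other pairs for which some site of $\pi_{ij}$ is not fine. All sites of $\pi_{ij}$ were kept, so this class contributes at most $5nR^{-1/2}$.

For a remaining pair with $Y_iY_j\ne0$, there is an allowed $\eps$ such that $i$ and $j$ lie in distinct $\eps$-clusters of size at least $S$. List the visits of $\pi_{ij}$ to $\eps$-clusters of that size. Two consecutive visits must belong to distinct clusters, and the subpath $\gamma$ between them satisfies ${\cal A}_\gamma^\eps$. So $i$ is the starting point of a path of $\Gamma$ that has length at most $4n$ and ends with $\gamma$. Let $Z_\gamma$ be the number of such paths in $\Gamma$. The third class contributes at most
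\[
\frac1N\sum_\eps\sum_{\gamma\text{ of length}\le4n}\E\Big[\E[Z_\gamma\mid\G]\;\PP({\cal A}_\gamma^\eps\mid\G)\Big].
\]
Given the reference spins, bonds are independent, and a bond $e$ between kept sites is open with probability at most $4R^2J_e$. Kept sites have $J_i\le R$. So $\gamma$ has on average at most $(4R^3)^k$ backward extensions by $k$ steps. Together with Lemma \ref{path}(a) this gives $\E[Z_\gamma\mid\G]\le e^{CnR^3}W(\gamma)$. By Lemma \ref{path}(b), the third class contributes at most $e^{CnR^3}S^{-1/2}$.

\emph{Step 3: choice of parameters.} Combining (\ref{cover}) and (\ref{pairs}),
\[
\big(y^2-CnR^{-1/16}\big)_+^2\le(\bar\chi/n)^{1/2}+5nR^{-1/2}+e^{CnR^3}S^{-1/2}.
\]
Take $R=n^{32}$, and let $n$ be the largest integer with $e^{Cn^{97}}\le S^{1/4}$. We may assume $n\ge1$, since the theorem is trivial for bounded $S$. Then $n$ is of order $(\log S)^{1/97}$ and
\[
y\le C\big((1+\bar\chi)/n\big)^{1/8}.
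\]

It remains to remove the weights $\alpha_i$. Suppose that $|K_i|\ge S$ and that $i$ is fine for a new cutoff $R_0\ge1$. Then $|\phi_i^\eps|\ge R_0^{-2}$ for every allowed $\eps$, so $|O(\phi_i)-O(\phi_i')|\ge2R_0^{-4}$. Since $\theta'\ge R_0^{-4}/4$ on $[-R_0^2,R_0^2]$, we get $\alpha_i\ge R_0^{-8}/4$. By (\ref{fine}),
\[
\tau(S)\le C/R_0+4R_0^8\,y .
\]
Optimizing over $R_0$ gives $\tau(S)\le Cy^{1/9}\le C((1+\bar\chi)/n)^{1/72}$. This proves the bound, since $72\cdot97<10^4$. The two estimates on $\bar\chi$ are Jensen's inequality and Lemma \ref{ss}.
\end{proof}

Finite droplets can be reversed in a finite time, which leads to our main conclusion.

\begin{theorem}\label{dyn}
Under (\ref{H1}), for all integers $r,S\ge2$ and all $t>0$,
\begin{equation}
\qp(r)\le2\tau(r),\qquad \qd(t)\le2\tau(S)+\frac CS+\frac{e^{CS^7}}{\sqrt t}.
\label{transfer}
\end{equation}
If the disorder is also non-degenerate, then for all $N$, $r\ge2$ and $t\ge3$,
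\begin{equation}
\qp(r)\le C'(\log r)^{-c},\qquad\qd(t)\le C'(\log\log t)^{-c},
\label{final}
\end{equation}
where $C'$ depends only on $M$ and $v$. Consequently the model (\ref{mu}) has no dynamical spin glass phase. Without (\ref{H2}), the bounds (\ref{final}) hold with $C'=C(1+\chi_{SG})$.
\end{theorem}

\begin{proof}
Fix the disorder and a site $i$. Let $\eps$ be the sign chosen in the definition of $K_i$, which depends only on the bonds. By Lemma \ref{flip}, reversing $\phi^\eps$ on $K_i$ preserves the measure. It changes the sign of $g(\phi_i)-g(\phi_i')$, because $g$ is even in case (RT). It turns $\phi$ into the configuration $\phi^*$ that equals $-\eps\phi'$ on $K_i$ and $\phi$ elsewhere. Thus, for bounded $f$,
\begin{equation}
\langle g(\phi_i)f\rangle_c=\tfrac12\big\langle[g(\phi_i)-g(\phi_i')][f(\phi)-f(\phi^*)]\big\rangle\le\big\langle|f(\phi)-f(\phi^*)|\big\rangle.
\label{swap}
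\end{equation}

First let $f$ be the conditional average in the definition of $\qp(r)$. The left side of (\ref{swap}) is its variance, and $f(\phi)=f(\phi^*)$ when $|K_i|<r$. This gives the first bound in (\ref{transfer}).

Next let $f=e^{t{\cal L}}g(\phi_i)$. Then $|f|\le1$, and by the spectral theorem
\[
{\cal E}(f):=\sum_j\langle(f-E_jf)^2\rangle=-\langle f{\cal L}f\rangle\le1/t .
\]
Take $R=S^2$. After averaging over $i$ and the disorder, droplets of size at least $S$ contribute at most $2\tau(S)$ to (\ref{swap}). Each site belongs to at most $2S$ of the smaller droplets $K_i$. So by (\ref{fine}), smaller droplets containing a site that is not good contribute at most $CS/R=C/S$.

For the other droplets, fix an allowed $\eps$ and a set $I$ with $|I|<S$. Let $\phi^I$ equal $-\eps\phi'$ on $I$ and $\phi$ elsewhere. We claim that
\begin{equation}
\big\langle[f(\phi)-f(\phi^I)]^2\,\one\{\text{all sites of $I$ are good}\}\big\rangle\le e^{CSR^3}{\cal E}(f).
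\label{local}
\end{equation}
Condition on a tame exterior, and let $p$ be the conditional probability that $\phi_I\in[-R,R]^I$. By (\ref{dens}), the conditional average on the left is at most $2p\,e^{12SR^3}{\rm Var}_{\lambda_I}(f)$. For $\eps=+$ this uses that $\lambda_I$ is even. Since $E_jf$ does not depend on $\phi_j$, the Efron-Stein inequality gives
\[
{\rm Var}_{\lambda_I}(f)\le\sum_{j\in I}\int{\rm Var}_{\lambda_j}(f)\,d\lambda_I\le\sum_{j\in I}\int(f-E_jf)^2\,d\lambda_I .
\]
By (\ref{dens}) again, $p\lambda_I$ is at most $e^{6SR^3}$ times the conditional law of $\phi_I$. Averaging over the exterior proves (\ref{local}).

If $K_i^\eps=I$, some spanning tree of $I$ is open. Given the spins, a tree on good sites is open with probability at most $\prod_e4R^2J_e$. There are at most $4^k$ rooted plane trees with $k$ edges, and good sites have $J_j\le R$. Hence these products, summed over the trees with $k$ edges that contain $i$ and only sites with $J_j\le R$, add up to at most $(16R^3)^k$.

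Summing (\ref{local}) over trees with $k<S$ and over $\eps$, and using the Cauchy-Schwarz inequality, shows that the remaining droplets contribute at most $e^{CSR^3}t^{-1/2}$ to (\ref{swap}). This proves (\ref{transfer}). Finally, (\ref{final}) follows from Theorem \ref{main} by taking $S$ to be a small multiple of $(\log t)^{1/7}$.
\end{proof}

In case (RF) the two order parameters also tend to zero, uniformly in $N$, for the unbounded observable $g(x)=x$. Indeed $\qd^{1/2}$ and $\qp^{1/2}$ are seminorms in $g$, and truncating $x$ at $\pm L$ changes them by at most $\sqrt M/L$.

For the standard RFIM the rates improve with the volume growth of the graph.

\begin{proposition}\label{ising}
Consider Ising spins on a graph of bounded degree, with deterministic edge couplings in a fixed compact subset of $(0,\infty)$. Let the fields be i.i.d., non-constant, and such that $\E e^{s|\xi_i|}<\infty$ for some $s>0$. If every ball of radius $r\ge1$ has at least $V$ sites, then
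\[
\tau(S)^2\le C\big(V^{-1/2}+e^{-r}+e^{Cr}S^{-1/2}\big),
\]
where $C$ depends only on the bounds on degrees and couplings and on the law of the field. In particular $\tau(S)\le C(\log S)^{-d/4}$ on cubes and cubic tori of $\mathbb Z^d$. On a family of expanders there are $C,b>0$ such that $\tau(S)\le CS^{-b}$ and $\qd(t)\le C(\log t)^{-b}$.
\end{proposition}

\begin{proof}
Build the blocks of Step 1 in the graph itself, with $r$ in place of $n$. They cover all sites, and each has at least $V$ sites. Apply (\ref{pairs}) with $Y_i=\one\{|K_i|\ge S\}$. Here $\alpha_i=1/2$ on such droplets, so by Lemma \ref{ss} the connected pairs contribute at most $CV^{-1/2}$.

For each pair in a block fix a path of length at most $4r$. The sum of the $|\xi_j|$ along it is at most $Cr$, except with probability $e^{-r}$. If the pair is disconnected and $Y_iY_j=1$, the path has a subpath $\gamma$ whose ends lie in distinct clusters of size at least $S$ that avoid its interior. Condition as in Lemma \ref{path}(b). When the bound on the fields holds, with probability at least $e^{-Cr}$ all interior sites carry the same two spins as $v_0$ and the bonds realize ${\cal B}_\gamma$.

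So the pair contributes at most $e^{-r}+e^{Cr}\sum_e\PP({\cal D}_e)$, where $e$ runs over the edges of the path. Each edge is within distance $4r$ of at most $e^{Cr}$ sites. Lemma \ref{akn} with a fixed $R$ now gives the stated bound. For the examples we may assume $S\le N$. We then take $r$ to be a small multiple of $\log S$ and use (\ref{transfer}).
\end{proof}

\section{Discussion}

Under the moment condition (\ref{H1}), a scalar ferromagnet in a random field loses the memory of its equilibrium initial condition in a time that does not grow with $N$. This is true at every positive temperature. In the random-temperature model the same holds for even functions of a spin, such as $\phi_i^2$. It is not necessary to know where the ferromagnetic critical points are, nor whether they are isolated.

The conclusion contains static replica symmetry. By (\ref{rep}), $\chi_F\le2S+2N\tau(S)$. The mean thermal variance of the overlap $N^{-1}\sum_i\psi(\phi_i)\psi(\phi_i')$ is at most $3\chi_F/N$, and so it tends to zero. The converse implication fails for $p$-spin models \cite{AMS}. When $\chi_F$ is bounded, as in the setting of \cite{KRSZ}, finiteness of the droplets follows quickly from (\ref{rep}). The substance of Theorem \ref{main} is that the much smaller quantity $\bar\chi$ suffices, and that disorder always keeps $\bar\chi$ finite.

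Lemmas \ref{flip}--\ref{akn} adapt known tools. The idea of bounding the square of a cluster tail by a connection probability plus a two-cluster probability, with a modification along a path, comes from Hutchcroft's work on percolation and the pure Ising model on transitive graphs \cite{Hut2,Hut1}. That argument uses homogeneity and positive association, and neither is available for disorder-averaged droplets. We replace them by the block inequality (\ref{pairs}), with blocks cut from the droplets of an independent sample. This choice is what removes any need for lower bounds on the couplings or on the spin fluctuations.

Several questions remain. We have not optimized the exponent $c$, and we do not know whether $\tau(S)$ decays as a power of $S$ on every graph. We do not prove that $\chi_{SG}$ is finite at critical points. Our statements are averages over sites and concern dynamics started at equilibrium, so they are compatible with slow coarsening after a quench. Finally, Lemma \ref{flip} needs scalar spins and pair interactions. The examples with vector spins and three-spin couplings reported in \cite{KRSZ} therefore limit the present method as well.

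\end{document}
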